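\documentclass[a4paper,12pt,oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage[top=3cm, bottom=3cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{constr}{Construction}

\newcommand{\mono}{\mathrm{mono}}
\newcommand{\ch}{\mathrm{ch}}

\title{A short proof of the upper bound\\ for the necklace folding problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A necklace is a cyclic sequence of $n$ red and $n$ blue beads. The folding problem asks for a large cross-free matching between two complementary arcs of it. Cs\'oka, Bl\'azsik, Kir\'aly and Lenger constructed necklaces with $o(n)$ color changes in which such a matching has at most $(2-\sqrt2)n+o(n)$ edges, whether the matched beads must have different colors or the same color.

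We give a short proof of their theorem by double counting. We put weights on the matched beads so that, up to small errors, every edge has weight $2+\sqrt2$, while the total weight is at most the number of beads.
\end{abstract}

\section{Introduction}

The necklace folding problem, also called the separated matching problem, has come up in protein folding, in discrete geometry and in the combinatorics of words. Take a \emph{balanced necklace}, that is, $N=2n$ beads on a circle, $n$ of them red and $n$ of them blue. A \emph{matching} is a set of disjoint pairs of beads, called \emph{edges}. The two ends of an edge are \emph{partners}, and both are said to be \emph{covered}. Partners must have different colors in the \emph{heterogeneous model}, and the same color in the \emph{homogeneous model}.

A matching is \emph{cross-free} if its edges, drawn as chords, are pairwise disjoint. It is \emph{proper} if, in addition, some \emph{secant} cuts the necklace into two arcs so that every edge has one end in each. Let $\mu(N)$ be the largest number such that every balanced necklace with $N$ beads has a heterogeneous proper matching covering at least $\mu(N)$ beads, and put $\mu=\limsup \mu(N)/N$. The homogeneous counterpart of $\mu$ is denoted by $\mu^{\mathrm{hom}}$. We write $\mono(L)$ for the number of maximal monochromatic arcs of a necklace $L$.

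\bigskip

Both constants are easily seen to be at least $1/2$, and Mulzer and Valtr \cite{MV} showed that they are strictly larger. From above, Lyngs{\o} and Pedersen \cite{LP} and later Kyn\v cl, Pach and T\'oth \cite{KPT} obtained $\mu\le 2/3$, while M\"ullner and Ryzhikov \cite{MR} obtained $\mu^{\mathrm{hom}}\le 2/3$. Each of these papers conjectured that its bound is tight. Cs\'oka, Bl\'azsik, Kir\'aly and Lenger refuted the conjectures with the following result.

\begin{thm}[\cite{CBKL}]\label{main}
Let $L$ be the necklace of Construction \ref{constr}, and let $s\to\infty$. In both models, every proper matching of $L$ has at most $(2-\sqrt2)n+o(n)$ edges, and $\mono(L)=o(n)$. Balanced necklaces with these two properties exist for all $n$, so $\mu\le 2-\sqrt2$ and $\mu^{\mathrm{hom}}\le 2-\sqrt2$.
\end{thm}

By a result of \cite{KPT}, the condition $\mono(L)=o(n)$ carries the bound over to Erd\H{o}s's problem on long non-crossing alternating paths. See Soukup \cite{Soukup} for a recent account of that problem.

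The construction is that of \cite{CBKL}, with one more parameter to help us reach every $n$. It consists of large arcs which oscillate at different frequencies and are sprinkled with `dust' of the opposite color. Essentially the same words, with the same constant, were found earlier by Bukh, Guruswami and H{\aa}stad \cite{BGH} in their work on deletion codes.

Both papers analyze the large arcs two at a time. The proof in \cite{CBKL} (we follow the arXiv version) bounds the number of pairs of large arcs joined by an edge, removes the irregular edges of each pair, and maximizes an efficiency ratio in four variables on the remaining pieces. The proof in \cite{BGH} refines a common subsequence of two words into pieces, and adds up lower bounds for the lengths that they span. We borrow from these proofs the idea that matching a bead whose color has local density $d$ uses up length $1/d$.

Our contribution is to record this length as a weight on the bead itself. Each large arc can then be compared with all the earlier ones at once, and with all the later ones at once, and the error is just a number of color changes. No subdivision of the matching by pairs of arcs and no optimization is needed, and the two models are handled together. The proof uses no outside results.

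Section \ref{counting} contains a counting lemma. In Section \ref{proofsec} we describe the construction and prove Theorem \ref{main} by applying the lemma twice.

\section{The counting lemma}\label{counting}

Number the beads $1,\dots,N$ clockwise. If $xy$ is an edge with $x<y$, then $x$ is its \emph{left end} and $y$ is its \emph{right end}. Two edges $xy$ and $x'y'$ with $x<x'<y<y'$ cross. For a set $S$ of beads, let $\ch(S)$ be the number of color changes when $S$ is read from left to right. Deleting beads from $S$ cannot increase $\ch(S)$.

The \emph{weight of a bead $x$ in an interval $C\ni x$} is
\[
\frac{|C|}{\text{the number of beads of $C$ having the color of $x$}}\,.
\]
Thus the beads of either color have total weight at most $|C|$ in $C$.

\begin{lem}\label{count}
Fix a cross-free matching in either model. Let an interval $I$ be divided into intervals of length $p$, called pieces, and give each bead of $I$ its weight in its piece. Let $S\subseteq I$ be a set of covered beads whose partners belong to a set $T$ lying entirely to the left or entirely to the right of $I$. If $S$ meets $a$ pieces, then its total weight is at most $ap+\ch(T)\,p$.
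\end{lem}

\begin{proof}
A piece contributes at most $p$ if $S$ has only one color in it, and at most $2p$ otherwise. There are at most $\ch(S)$ pieces of the second kind. As no two edges cross, the partners of the beads of $S$ appear in $T$ in reverse order, with the colors either all kept or all swapped. Hence $\ch(S)\le\ch(T)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofsec}

Throughout, $\lambda=1-1/\sqrt2$, so that $1/\lambda=2+\sqrt2$ and $1/(1-\lambda)=\sqrt2$.

\begin{constr}\label{constr}
For integers $q\ge s\ge2$, put
\[
B=2qs^{4s},\qquad P_i=2s^{3s+i},\qquad p_i=s^{2s-i}\qquad(1\le i\le s).
\]
The necklace $L$ consists of the large arcs $L_1,\dots,L_s$, from left to right, each with $B$ beads. Divide $L_i$ into \emph{periods} of length $P_i$, and color the first half of each period red and the second half blue. Then divide every half-period into \emph{cells} of length $p_i$, and flip the color of the last $\lfloor\lambda p_i\rfloor$ beads of each cell. The flipped beads are called \emph{dust}.
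\end{constr}

The case $q=s^s$ is exactly the necklace of \cite{CBKL}. The two halves of a period are color-swapped copies of each other, so every period is balanced. Thus $L$ is balanced, with $N=sB$ and $n=qs^{4s+1}$. Note that $P_i\le B/s$ and $p_i\ge s^s$. Every cell consists of at most two monochromatic intervals, so $\mono(L)\le 2N/s^s=o(n)$.

Let $M$ be a proper matching in either model, and let $M'$ be the set of its edges that join two different large arcs. A large arc containing both ends of an edge must be split by the secant, and there are at most two such arcs. Therefore
\begin{equation}\label{inside}
|M|\le |M'|+B=|M'|+N/s.
\end{equation}

We define weights on the ends of the edges of $M'$ as follows.
\begin{itemize}
\item A right end gets its weight in its cell.
\item A left end gets $0$ if its partner is dust. Otherwise it gets its weight in its period, which is $2$.
\end{itemize}

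\begin{lem}\label{edge}
The two ends of each edge of $M'$ have total weight at least $2+\sqrt2-2/s$.
\end{lem}

\begin{proof}
Let $p\ge s$ be the length of the cell containing the right end. If this end is dust, its weight is $p/\lfloor\lambda p\rfloor\ge 2+\sqrt2$. If it is not, then the left end has weight $2$, and the right end has weight
\[
\frac{p}{p-\lfloor\lambda p\rfloor}\ge\frac{p}{p/\sqrt2+1}=\sqrt2-\frac{2}{p+\sqrt2}\ge\sqrt2-\frac2s.\qedhere
\]
\end{proof}

\begin{lem}\label{arc}
The total weight in each large arc $L_i$ is at most $B+5B/(s-1)$.
\end{lem}

\begin{proof}
Let $R$ be the set of right ends in $L_i$, and let $S$ be the set of left ends of nonzero weight in $L_i$. Suppose that $R$ meets $a$ cells and $S$ meets $b$ periods.

The partners of $R$ lie in $T=L_1\cup\dots\cup L_{i-1}$, which consists of at most two monochromatic intervals per cell. The partners of $S$ lie in the set $T'$ of non-dust beads of $L_{i+1}\cup\dots\cup L_s$, which is monochromatic within each half-period. Summing geometric series, we get
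\[
\ch(T)\le\sum_{j<i}\frac{2B}{p_j}\le\frac{2B}{(s-1)p_i},
\qquad
\ch(T')\le\sum_{j>i}\frac{2B}{P_j}\le\frac{2B}{(s-1)P_i}.
\]
Apply Lemma \ref{count} to $R$ with the cells as pieces, and to $S$ with the periods as pieces. It shows that the total weight in $L_i$ is at most
\[
ap_i+bP_i+\frac{4B}{s-1}.
\]

Finally, every bead of $R$ precedes every bead of $S$, since otherwise their edges would cross (see Figure \ref{fig}). So the $a$ cells and the $b$ periods can overlap only within the first of these periods. Hence $ap_i+bP_i\le B+P_i\le B+B/s$.
\end{proof}

\begin{figure}[!ht]
\centering
\begin{tikzpicture}[x=0.9cm,y=0.9cm]
\draw (0,0)--(14,0);
\foreach \t in {0,4,10,14} {\draw (\t,-0.25)--(\t,0.25);}
\foreach \a/\b in {0.6/6.6,1.8/5.6,3.2/4.6,7.4/13.4,8.2/12,9.4/10.8}
{\draw (\a,0) to[bend left=45] (\b,0);
 \fill (\a,0) circle (1.6pt); \fill (\b,0) circle (1.6pt);}
\node at (5.6,-0.4) {$R$};
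\node at (8.3,-0.4) {$S$};
\node at (2,-1) {$L_1\cup\dots\cup L_{i-1}$};
\node at (7,-1) {$L_i$};
\node at (12,-1) {$L_{i+1}\cup\dots\cup L_s$};
\end{tikzpicture}
\caption{The edges of $M'$ at $R$ and at $S$}\label{fig}
\end{figure}

Count the total weight by edges and by large arcs. Lemmas \ref{edge} and \ref{arc} give
\[
\Bigl(2+\sqrt2-\frac2s\Bigr)|M'|\le N+\frac{5N}{s-1}.
\]
Together with $2|M'|\le N$ and \eqref{inside}, this yields $(2+\sqrt2)|M|\le N+10N/(s-1)$. Since $N/(2+\sqrt2)=(2-\sqrt2)n$, we conclude that
\[
|M|\le(2-\sqrt2)\,n+\frac{6n}{s-1}.
\]

It remains to treat an arbitrary large $n$. Take the largest $s$ with $s^{4s+2}\le n$, and write $n=qs^{4s+1}+r$ with $0\le r<s^{4s+1}$. Then $q\ge s$, $r\le n/s$, and $s\to\infty$ as $n\to\infty$. Insert an arc of $r$ red beads and an arc of $r$ blue beads between $L_s$ and $L_1$. This raises $\mono(L)$ by at most $2$, and the maximum size of a proper matching by at most $2r=o(n)$. The proof of Theorem \ref{main} is complete. \hfill$\Box$

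\begin{rem}
The weights explain the constant. For a general dust density $\lambda$, the two kinds of edges in Lemma \ref{edge} have weights $1/\lambda$ and $2+1/(1-\lambda)$, apart from rounding. The first decreases and the second increases with $\lambda$, and they agree at $\lambda=1-1/\sqrt2$. With no dust at all, every edge has weight $3$, and the same proof gives the older bound $2/3$.
\end{rem}

\end{document}
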